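\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\had}{\mathsf{had}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[Treewidth versus Hadwiger number: A short proof]{Treewidth versus Hadwiger number:\\ A short proof for graph classes with dominated balanced separators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dallard, Gollin, and Munaro (arXiv 2026) proved that in a hereditary graph class with dominated binary-weighted balanced separators, the graphs of Hadwiger number~$h$ have treewidth~$O(h\log h)$.
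Their argument uses lean tree-decompositions and the geometric separation theorem of Arora, Rao, and Vazirani.
We give a short proof that needs neither.
It rests on two elementary lemmas, and it shows that in such a class the treewidth is at most a constant times the largest average degree of a minor.
By the Kostochka--Thomason theorem, this also improves the bound to~$O(h\sqrt{\log h})$.
\end{abstract}

\maketitle

\section{Introduction}

A large clique minor is the most basic reason for a graph~$G$ to have large treewidth~$\tw(G)$.
It is not the only one, as planar grids show.
Let~$\had(G)$ denote the \emph{Hadwiger number} of~$G$, the maximum order of a complete minor of~$G$.
A graph class~$\G$ is \emph{$(\tw,\had)$-bounded} if some function~$f$ satisfies $\tw(G)\le f(\had(G))$ for all~$G\in\G$, and such an~$f$ is a \emph{$(\tw,\had)$-bounding function}.
We consider \emph{hereditary} classes, those closed under vertex deletion.

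Campbell et al.~\cite{Campbell} characterised the $(\tw,\had)$-bounded hereditary classes as those that exclude some planar graph as an \emph{induced minor}, that is, as a minor formed without deleting edges.
They obtained a bounding function in~$O(h^9(\log h)^{O(1)})$ and proposed that much more is true.

\begin{conjecture}[Campbell et al.~\cite{Campbell}]\label{conj:linear}
If a hereditary graph class has a $(\tw,\had)$-bounding function, then it has one in~$O(h)$.
\end{conjecture}

The same classes are expected to have balanced separators of a special form.
Let~$d$ be a positive integer and let~$c\in[\frac12,1)$.
Following~\cite{DGM}, we say that a hereditary class~$\G$ has \emph{$d$-dominated binary-weighted $c$-balanced separators} if the following holds: whenever $G\in\G$ and $W\subseteq V(G)$, there is a set~$D$ of at most~$d$ vertices such that no component of $G-N[D]$ contains more than~$c\abs{W}$ vertices of~$W$.
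Here~$N[D]$ is the closed neighbourhood of~$D$, and we identify a binary weighting with the set~$W$ of vertices of weight~$1$.

\begin{conjecture}[Gartland and Lokshtanov, see~\cite{Gartland}]\label{conj:GL}
If~$H$ is planar, then the class of graphs without an induced minor~$H$ has $d$-dominated binary-weighted $c$-balanced separators for some~$d$ and~$c$.
\end{conjecture}

This form of the conjecture is equivalent to the original unweighted one~\cite[Appendix]{DGM}.
It is known to hold when~$H$ is a path~\cite{Gyarfas}, a cycle~\cite{CPPT}, a fan or a wheel~\cite{CGKM}, or a heeled caterpillar~\cite{CMPR}, among other cases.
Dallard, Gollin, and Munaro recently connected the two conjectures.

\begin{theorem}[{Dallard, Gollin, Munaro~\cite[Theorem~1.5]{DGM}}]\label{thm:DGM}
For every positive integer~$d$ and every~$c\in[\frac12,1)$, each hereditary graph class with $d$-dominated binary-weighted $c$-balanced separators has a $(\tw,\had)$-bounding function in~$O(h\log h)$.
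\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:DGM}.
We bound the treewidth linearly in terms of the average degree of minors.

\begin{theorem}\label{thm:density}
Let~$d$ and~$\rho$ be positive integers, let~$c\in[\frac12,1)$, and put $r\coloneqq\lceil 1/(1-c)\rceil$.
Suppose that~$G$ belongs to a hereditary graph class with $d$-dominated binary-weighted $c$-balanced separators, and that every minor of~$G$ has average degree at most~$\rho$.
Then
\[
    \tw(G)\le 16\,r^3\,d\,(d+1)\,\rho .
\]
\end{theorem}

The Kostochka--Thomason theorem then gives Theorem~\ref{thm:DGM} with a better bound.

\begin{theorem}\label{thm:main}
For every positive integer~$d$ and every~$c\in[\frac12,1)$, each hereditary graph class with $d$-dominated binary-weighted $c$-balanced separators has a $(\tw,\had)$-bounding function in~$O(h\sqrt{\log h})$.
\end{theorem}

\begin{corollary}\label{cor:conj}
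If Conjecture~\ref{conj:GL} is true, then Conjecture~\ref{conj:linear} holds with~$O(h\sqrt{\log h})$ in place of~$O(h)$.
\end{corollary}

\subsection{Overview of the proof}

We keep the two-step outline of~\cite{DGM}, which contains the only earlier proof of Theorem~\ref{thm:DGM} that we know of.
Large treewidth forces a \emph{block}, a large set of vertices that cannot be separated by deleting few vertices, and a block forces a dense minor.
Both steps become shorter.

The first step is in Section~\ref{sec:blocks}.
It uses an idea of Chudnovsky, Gartland, Hajebi, Lokshtanov, and Spirkl~\cite[Theorem~9.2]{CGHLS}, as adapted in~\cite[Theorem~3.1]{DGM}: delete a small set~$K$ of exceptional vertices, take a dominated separator of what remains, and trade the neighbourhood of each dominating vertex for a small cut.
In~\cite{DGM}, the set~$K$ is defined through a bag of a lean tree-decomposition.
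We define it directly, as the set of vertices that no small cut can place in a component of small weight.
This is the familiar viewpoint of havens~\cite{ST}, and it makes the inseparability of~$K$ immediate.

The second step, in Section~\ref{sec:minors}, contains the main simplification.
As in~\cite[Section~6]{DGM}, we take many disjoint sets~$D_1,\dots,D_t$ whose neighbourhoods split the block~$X$, and we form a minor from these sets and from contracted paths.
In~\cite{DGM}, the paths link two subsets of~$X$.
Menger's Theorem gives no control over which vertex is linked to which, so \emph{every} pair of vertices from the two subsets has to be split many times.
Such subsets are found by turning the separators into bipartitions, embedding most of~$X$ in a Euclidean sphere, and applying the theorem of Arora, Rao, and Vazirani~\cite{ARV}, at the cost of a factor~$\sqrt{\log\abs{X}}$.

We use instead a \emph{fan} from one vertex~$u\in X$ to all of~$X$.
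Its ends are prescribed, and every balanced separator for~$X$ must meet a constant fraction of its paths, since the paths it misses remain connected through~$u$.
On the other hand, if all minors are sparse and~$u$ has few neighbours in $D_1\cup\dots\cup D_t$, then most of the paths are adjacent to only a few of the sets~$D_i$.
Averaging over~$i$ gives a contradiction.

Apart from Menger's Theorem, the proof of Theorem~\ref{thm:main} uses only the classical Theorems~\ref{thm:KT} and~\ref{thm:HW} below.
All three are also used in~\cite{DGM}.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and logarithms have base~$2$.
Undefined notions, including treewidth, are as in~\cite{Diestel}.
We write $[t]\coloneqq\{1,\dots,t\}$.
A \emph{neighbour} of a subgraph~$F$ is a vertex outside~$F$ that is adjacent to a vertex of~$F$.
Unless a subscript indicates otherwise, neighbourhoods are taken in the graph called~$G$.

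\subsection{Minors and average degree}

Clique minors enter only through the following theorem, a short proof of which is given in~\cite{AKS}.

\begin{theorem}[Kostochka~\cite{Kostochka}, Thomason~\cite{Thomason}]\label{thm:KT}
There is a constant~$a>0$ such that, for all integers~$s\ge2$, graphs with no $K_s$-minor have average degree at most~$as\sqrt{\log s}$.
\end{theorem}

\subsection{Blocks and fans}

Let~$k$ be a positive integer.
A set $X\subseteq V(G)$ is \emph{$k$-inseparable} if it meets at most one component of~$G-S$ whenever~$\abs{S}<k$.
This property passes to subsets.
As in~\cite{DGM}, a $k$-inseparable set of exactly~$k$ vertices is called a \emph{$(k,k)$-block}.
We need a standard consequence of Menger's Theorem, which appears for instance in~\cite[Section~2]{Weissauer}.

\begin{observation}\label{obs:fan}
Let~$X$ be a $(k,k)$-block in a graph~$G$ and let~$u\in X$.
Then there are paths~$P_v$ from~$u$ to~$v$, one for each~$v\in X$, any two of which share only the vertex~$u$.
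\end{observation}

\begin{proof}
Let~$P_u$ be the one-vertex path.
If the other~$k-1$ paths do not exist, then by the fan version of Menger's Theorem, some set $S\subseteq V(G)\setminus\{u\}$ with $\abs{S}<k-1$ meets all paths from~$u$ to~$X\setminus\{u\}$.
Some $v\in X\setminus\{u\}$ lies outside~$S$.
Then~$u$ and~$v$ are in different components of~$G-S$, a contradiction.
\end{proof}

\subsection{Heavy subgraphs and separators}

For the rest of the paper, fix a positive integer~$d$, a real $c\in[\frac12,1)$, and a hereditary class~$\G$ with $d$-dominated binary-weighted $c$-balanced separators.
Put $r\coloneqq\lceil1/(1-c)\rceil$, so that $1-1/r\ge c$.

Given $W\subseteq V(G)$, a subgraph of~$G$ is \emph{$W$-heavy} if it contains more than~$c\abs{W}$ vertices of~$W$.
As $c\ge\frac12$, any two $W$-heavy subgraphs intersect.
A set $S\subseteq V(G)$ is a \emph{$W$-balanced separator} if~$G-S$ has no $W$-heavy component, or equivalently, if~$S$ meets every connected $W$-heavy subgraph of~$G$.
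Every superset of a $W$-balanced separator is again one.

\begin{theorem}[{see Harvey and Wood~\cite[Lemma~8]{HW}}]\label{thm:HW}
If a graph~$G$ has a $W$-balanced separator of size at most~$s$ for each $W\subseteq V(G)$, then $\tw(G)\le s/(1-c)$.
\end{theorem}

We will use the assumption on~$\G$ in the following form.

\begin{observation}\label{obs:avoid}
Let $G\in\G$ and $W,Z\subseteq V(G)$.
Then there is a set $D\subseteq V(G)\setminus Z$ with $\abs{D}\le d$ such that $Z\cup N[D]$ is a $W$-balanced separator of~$G$.
\end{observation}

\begin{proof}
Apply the assumption to the graph $G-Z\in\G$ and the set~$W\setminus Z$ to obtain~$D$.
Each component of $G-(Z\cup N[D])=(G-Z)-N_{G-Z}[D]$ contains at most $c\abs{W\setminus Z}\le c\abs{W}$ vertices of~$W$.
\end{proof}

\section{From treewidth to blocks}\label{sec:blocks}

We first show that, when there is no block, dominated separators can be replaced by small ones.

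\begin{lemma}\label{lem:block}
Let~$k$ be a positive integer.
If $G\in\G$ contains no $(k,k)$-block, then $\tw(G)\le r(d+1)k$.
\end{lemma}

\begin{proof}
Let $W\subseteq V(G)$.
By Theorem~\ref{thm:HW}, it is enough to find a $W$-balanced separator of size at most~$(d+1)k$.

Call a vertex~$v$ \emph{detachable} if there is a set $S_v\subseteq V(G)\setminus\{v\}$ with $\abs{S_v}<k$ such that the component of $G-S_v$ containing~$v$ is not $W$-heavy.
Let~$K$ be the set of vertices that are not detachable.
Whenever $\abs{S}<k$, every vertex of $K\setminus S$ lies in a $W$-heavy component of~$G-S$, and there is at most one such component.
So~$K$ is $k$-inseparable, and hence~$\abs{K}<k$.

By Observation~\ref{obs:avoid}, there is a set~$D$ of at most~$d$ detachable vertices such that $K\cup N[D]$ is a $W$-balanced separator.
The set
\[
    S^*\coloneqq K\cup\bigcup_{v\in D}S_v
\]
has size at most~$(d+1)k$.
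Suppose that $G-S^*$ has a $W$-heavy component~$C$.
Then~$C$ meets $K\cup N[D]$ and avoids~$K$, so it meets~$N[v]$ for some~$v\in D$.
Now $V(C)\cup\{v\}$ induces a connected $W$-heavy subgraph of $G-S_v$ containing~$v$, contrary to the choice of~$S_v$.
Thus~$S^*$ is a $W$-balanced separator.
\end{proof}

\section{From blocks to dense minors}\label{sec:minors}

Next we show that a large block forces a minor of large average degree.

\begin{lemma}\label{lem:minor}
Let~$\rho$ be a positive integer and let $k\coloneqq16r^2d\rho$.
If $G\in\G$ and every minor of~$G$ has average degree at most~$\rho$, then~$G$ contains no $(k,k)$-block.
\end{lemma}

\begin{proof}
Suppose that~$X$ is a $(k,k)$-block.
Let $t\coloneqq4r\rho$, so that $k=4rdt$.
For $i=1,\dots,t$ in turn, let~$D_i$ be given by Observation~\ref{obs:avoid}, applied with~$X$ in the role of~$W$ and $D_1\cup\dots\cup D_{i-1}$ in the role of~$Z$.
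Put $Z\coloneqq D_1\cup\dots\cup D_t$.
Then the sets~$D_i$ are pairwise disjoint, $\abs{Z}\le dt$, and
\begin{equation}\label{eq:balanced}
    Z\cup N[D_i]\text{ is an $X$-balanced separator for every }i\in[t].
\end{equation}

Call a connected subgraph of~$G$ \emph{quiet} if it avoids~$Z$ and has at most~$\rho$ neighbours in~$Z$.
We claim that
\begin{equation}\label{eq:quiet}
    \text{among any pairwise disjoint connected subgraphs, fewer than $2dt$ are not quiet.}
\end{equation}
Indeed, at most~$dt$ of them meet~$Z$.
Suppose that~$dt$ of them avoid~$Z$ and have more than~$\rho$ neighbours in~$Z$ each.
Contract each of these to a vertex, and delete all other vertices outside~$Z$.
The resulting minor has at most~$2dt$ vertices and more than~$\rho dt$ edges, so its average degree exceeds~$\rho$.
This contradiction proves~\eqref{eq:quiet}.

Since $\abs{X}=k\ge2dt$, applying~\eqref{eq:quiet} to the single vertices of~$X$ gives a quiet vertex~$u\in X$.
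Let~$P_v$, for $v\in X$, be the paths from~$u$ given by Observation~\ref{obs:fan}.
Now apply~\eqref{eq:quiet} to the~$k$ pairwise disjoint paths~$P_u$ and~$P_v-u$, for $v\in X\setminus\{u\}$.
More than $k-2dt$ of them are quiet.
As~$u$ is quiet too, there is a set $Y\subseteq X$ with $\abs{Y}>k-2dt$ such that, for each~$v\in Y$, the whole path~$P_v$ avoids~$Z$ and has at most~$2\rho$ neighbours in~$Z$.

The sets~$D_i$ are disjoint subsets of~$Z$, so each path~$P_v$ with~$v\in Y$ meets~$N[D_i]$ for at most~$2\rho$ indices~$i$.
By averaging, there is an $i\in[t]$ such that~$N[D_i]$ meets at most $2\rho k/t$ of these paths.
Hence the number of paths~$P_v$ that avoid $Z\cup N[D_i]$ is greater than
\[
    k-2dt-\frac{2\rho k}{t}=k-\frac{k}{2r}-\frac{k}{2r}\ge ck .
\]
Their union is connected, since they all contain~$u$, and it is $X$-heavy, since they end in distinct vertices of~$X$.
This contradicts~\eqref{eq:balanced}.
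\end{proof}

\section{Combining the two lemmas}\label{sec:combining}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $k\coloneqq16r^2d\rho$.
By Lemma~\ref{lem:minor}, the graph~$G$ contains no $(k,k)$-block.
Lemma~\ref{lem:block} therefore gives $\tw(G)\le r(d+1)k=16r^3d(d+1)\rho$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:DGM}]
Let $G\in\G$ and $h\coloneqq\had(G)$.
No minor of~$G$ has a $K_{h+1}$-minor, so Theorems~\ref{thm:KT} and~\ref{thm:density} yield
\[
    \tw(G)\le16r^3d(d+1)\left\lceil a(h+1)\sqrt{\log(h+1)}\right\rceil .
\]
For fixed~$c$ and~$d$, the right-hand side is in~$O(h\sqrt{\log h})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
By the characterisation in~\cite{Campbell}, a $(\tw,\had)$-bounded hereditary class is contained in the class of all graphs without an induced minor~$H$, for some planar graph~$H$.
The latter class is hereditary, and under Conjecture~\ref{conj:GL} it satisfies the hypothesis of Theorem~\ref{thm:main}.
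\end{proof}

Theorem~\ref{thm:density} is tight up to a factor depending on~$c$ and~$d$, because every minor of a graph~$G$ has average degree at most~$2\,\tw(G)$.
It follows that Conjecture~\ref{conj:linear} holds for~$\G$ if and only if the minors of each~$G\in\G$ have average degree~$O(\had(G))$.
We do not know whether this is always so.

\section*{AI declaration}

This note, including its proofs, was produced by the AI model Claude.

\begin{thebibliography}{99}

\bibitem{AKS}
N.~Alon, M.~Krivelevich, and B.~Sudakov,
\emph{Complete minors and average degree: a short proof},
J. Graph Theory \textbf{103} (2023), 599--602.

\bibitem{ARV}
S.~Arora, S.~Rao, and U.~Vazirani,
\emph{Expander flows, geometric embeddings and graph partitioning},
J. ACM \textbf{56} (2009), Art.~5.

\bibitem{Campbell}
R.~Campbell, J.~Davies, M.~Distel, B.~Frederickson, J.~P.~Gollin, K.~Hendrey, R.~Hickingbotham, S.~Wiederrecht, D.~R.~Wood, and L.~Yepremyan,
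\emph{Treewidth, Hadwiger number, and induced minors},
preprint (2024), arXiv:2410.19295.

\bibitem{CGHLS}
M.~Chudnovsky, P.~Gartland, S.~Hajebi, D.~Lokshtanov, and S.~Spirkl,
\emph{Induced subgraphs and tree decompositions XV. Even-hole-free graphs with bounded clique number have logarithmic treewidth},
Trans. Amer. Math. Soc. (2026), arXiv:2402.14211.

\bibitem{CGKM}
M.~Chudnovsky, J.~P.~Gollin, M.~Krnc, and M.~Milani\v{c},
\emph{Dominated balanced separators in wheel-induced-minor-free graphs},
preprint (2025), arXiv:2512.12329.

\bibitem{CPPT}
M.~Chudnovsky, Ma.~Pilipczuk, Mi.~Pilipczuk, and S.~Thomass\'e,
\emph{Quasi-polynomial time approximation schemes for the maximum weight independent set problem in $H$-free graphs},
SIAM J. Comput. \textbf{53} (2024), 47--86.

\bibitem{CMPR}
J.~Czy\.zewska, T.~Masa\v{r}\'ik, Ma.~Pilipczuk, and P.~Rz\k{a}\.zewski,
\emph{What remains of the planar induced minor conjectures?},
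preprint (2026), arXiv:2611.09627.

\bibitem{DGM}
C.~Dallard, J.~P.~Gollin, and A.~Munaro,
\emph{Treewidth versus Hadwiger number: Graph classes with dominated balanced separators are quasi-linearly treewidth-Hadwiger bounded},
preprint (2026), arXiv:2611.14070.

\bibitem{Diestel}
R.~Diestel,
\emph{Graph theory}, sixth ed.,
Graduate Texts in Mathematics 173, Springer, Berlin, 2025.

\bibitem{Gartland}
P.~Gartland,
\emph{Quasi-polynomial time techniques for independent set and beyond in hereditary graph classes},
PhD thesis, UC Santa Barbara, 2023.

\bibitem{Gyarfas}
A.~Gy\'arf\'as,
\emph{Problems from the world surrounding perfect graphs},
Zastos. Mat. \textbf{19} (1987), 413--441.

\bibitem{HW}
D.~J.~Harvey and D.~R.~Wood,
\emph{Parameters tied to treewidth},
J. Graph Theory \textbf{84} (2017), 364--385.

\bibitem{Kostochka}
A.~V.~Kostochka,
\emph{Lower bound of the Hadwiger number of graphs by their average degree},
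Combinatorica \textbf{4} (1984), 307--316.

\bibitem{ST}
P.~D.~Seymour and R.~Thomas,
\emph{Graph searching and a min-max theorem for tree-width},
J. Combin. Theory Ser. B \textbf{58} (1993), 22--33.

\bibitem{Thomason}
A.~Thomason,
\emph{An extremal function for contractions of graphs},
Math. Proc. Cambridge Philos. Soc. \textbf{95} (1984), 261--265.

\bibitem{Weissauer}
D.~Wei{\ss}auer,
\emph{On the block number of graphs},
SIAM J. Discrete Math. \textbf{33} (2019), 346--357, arXiv:1702.04245.

\end{thebibliography}

\end{document}
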